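\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\nCalg}{C^{*}\mathbf{Alg}^{\mathrm{nu}}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cD}{\mathcal{D}}

\title{An Eilenberg swindle on the compact objects of $KK$-theory}
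\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct compact objects of the $KK$-theory category that lie outside the bootstrap class. Their $K$-homology can be any countable graded abelian group. We further show that the category of all compact objects admits an Eilenberg swindle, so that its algebraic $K$-theory vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}

Kasparov's bivariant $K$-theory \cite{Kas88} has been refined to a functor
\[
\kk:\nCalg\to\KK
\]
from $C^{*}$-algebras to a presentable stable $\infty$-category; see \cite{LN18}, \cite{Bun24}, \cite{BD26}. We use the sum-preserving version of \cite{BD26}. The localizing subcategory generated by $\kk(\C)$ is the bootstrap class. It is equivalent to $\Mod_{KU}$, and a separable $C^{*}$-algebra belongs to it if and only if it satisfies the universal coefficient theorem (UCT) of \cite{RS87}.

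A basic question about a presentable category is what its compact objects are. The compact objects of $\KK$ are represented by the separable algebras $T$ for which $KK(T,-)$ commutes with direct sums. Within the bootstrap class, these are the algebras with finitely generated $K$-theory; compare \cite[Sec.~5]{Uuy04}. Many algebras outside the bootstrap class are known, beginning with those of Skandalis \cite{Ska88}. To our knowledge, no compact object outside the bootstrap class was known.

Bunke and D\"unzinger \cite{BD26} ask for an understanding of the Verdier quotient $\KK/\Mod_{KU}$, and they show that $\prod_{\nat}\kk(\C)$ is non-zero in it. In $E$-theory they also prove that the canonical map from the sum to the product of countably many copies of $\C$ is a compact morphism. They deduce that $K$-theory does not preserve compact morphisms \cite[Thm.~8.1]{BD26}. We show that in $\KK$ this map factors through a compact \emph{object}. The reason is the following property of the whole category.

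\begin{theorem}\label{main}
There exists an adjunction $\bL:\KK\rightleftarrows\KK:\bJ$ such that $\bJ$ preserves colimits and
\[
\bL\simeq\id_{\KK}\oplus\bL\ .
\]
In particular, $\bL$ preserves compact objects.
\end{theorem}

The functor $X\mapsto\bigoplus_{\nat}X$ also absorbs the identity, but it does not preserve compact objects. The functor $\bL$ is a replacement for it that does. Evaluating $\bL$ at $\kk(\C)$ gives:

\begin{theorem}\label{object}
There exists a separable $C^{*}$-algebra $T$ with the following properties.
\begin{enumerate}
\item\label{o1} The object $\kk(T)$ is compact.
\item\label{o2} The algebra $T$ is $KK$-equivalent to $\C\oplus T$. In particular, $K_{0}(T)$ has infinite rank.
\item\label{o3} The canonical map $\bigoplus_{\nat}\kk(\C)\to\prod_{\nat}\kk(\C)$ factors through $\kk(T)$.
\item\label{o4} The algebra $T$ does not satisfy the UCT, is not dualizable in $\KK$, and is not $KK$-equivalent to any exact $C^{*}$-algebra.
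\end{enumerate}
\end{theorem}

So $K$-theory does not preserve compact objects of $\KK$, and the quotient $\KK/\Mod_{KU}$ has non-zero compact objects.

Let $\KK^{\omega}$ be the category of compact objects of $\KK$. It contains $\Perf(KU)$ as the thick subcategory generated by $\kk(\C)$. Theorem~\ref{main} determines the values of all localizing invariants \cite{BGT13}, such as non-connective algebraic $K$-theory, on $\KK^{\omega}$ and on its idempotent-completed quotient by $\Perf(KU)$.

\begin{theorem}\label{vanish}
For every localizing invariant $\mathcal{F}$ of small stable $\infty$-categories, we have
\[
\mathcal{F}(\KK^{\omega})\simeq0\ ,\qquad
\mathcal{F}\bigl(\KK^{\omega}/\Perf(KU)\bigr)\simeq\Sigma\,\mathcal{F}(\Perf(KU))\ .
\]
\end{theorem}

Thus there is no non-zero Euler characteristic on the compact objects of $\KK$. Their quotient by the bootstrap class deloops the algebraic $K$-theory of $KU$, as a Calkin category does. We also show that compact objects realize all countable $K$-homology groups.

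\begin{theorem}\label{realize}
For every countable $\Z/2$-graded abelian group $M_{*}$, there exists a separable $C^{*}$-algebra $T$ such that $\kk(T)$ is compact and $KK_{*}(T,\C)\cong M_{*}$.
\end{theorem}

These results mark a difference between $\KK$ and the category of localizing motives, which has served as a guide in \cite{BD24} and \cite{BD26}. By Efimov's rigidity theorem \cite{Efi25}, a compact localizing motive is dualizable. It therefore has an integer Euler characteristic and cannot absorb the unit. The failure of rigidity for $KK$-theory was shown in \cite{BD24}.

The right adjoint $\bJ$ is induced by an explicit functor on $C^{*}$-algebras. The construction starts from the Kazhdan projection $P$ in $A\otimes A$, where $A$ is a separable algebra containing the sum of infinitely many finite-dimensional irreducible representations of a group with property $(T)$. Algebras of this kind were studied by Wassermann \cite{Was91}. The projection was used by Ozawa \cite{Oza03} and in \cite[Sec.~7]{BD26}, and it is a relative of the ghost projections of \cite{HLS02}. We let $J(B)$ be the ideal of $B\otimes A$ spanned by the images of $P$ under all completely positive maps $A\to B$. The main new observation is that $J$ commutes with infinite products up to Morita equivalence. Its proof uses a spectral gap averaging argument, of the kind familiar from the study of commutants in von Neumann algebra ultrapowers, together with a variant of absorbing representations \cite{Tho01}.

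The construction does not descend to $E$-theory; see Remark~\ref{noE}. We do not decide whether $E$-theory has compact objects outside its bootstrap class, nor whether either category is compactly generated.

The paper is organized as follows. In Section~\ref{sec:kk}, we collect the facts about $\kk$ that we need. In Section~\ref{sec:ideal}, we define $J$ and show that it descends to $\KK$. In Section~\ref{sec:products}, we prove that the descended functor preserves products. In Section~\ref{sec:swindle}, we make the construction self-similar and deduce Theorems~\ref{main}, \ref{object} and \ref{vanish}. Theorem~\ref{realize} is shown in Section~\ref{sec:homology}.

\section{Properties of the $KK$-theory functor}\label{sec:kk}

In this section, we recall the universal property of $\kk$ and record its behaviour on full corners and on products.

Throughout, $\otimes$ is the minimal tensor product, $\bbK$ is the algebra of compact operators on $\ell^{2}$, and $\nat=\{0,1,\dots\}$. We abbreviate completely positive by cp. An exact sequence is semi-split if its quotient map has a contractive cp section. For objects $X,Y$ of $\KK$, we write $[X,Y]$ for the group of homotopy classes of maps.

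\begin{ddd}[\cite{BD26}]
A functor from $\nCalg$ to a cocomplete stable $\infty$-category is $KK$-homological if it
\begin{enumerate}
\item is homotopy invariant and inverts the corner inclusions $B\to B\otimes\bbK$,
\item sends semi-split exact sequences to fibre sequences, and
\item preserves countable sums and $\aleph_{1}$-filtered colimits.
\end{enumerate}
\end{ddd}

A functor $F$ preserves $\aleph_{1}$-filtered colimits if and only if, for every $B$, the object $F(B)$ is the colimit of the $F(B')$ over the separable subalgebras $B'$ of $B$ \cite[Sec.~2]{BD26}.

\begin{theorem}[{\cite[Sec.~4, 5 and 7]{BD26}}]\label{facts}\mbox{}
\begin{enumerate}
\item The category $\KK$ is stable and $\aleph_{1}$-presentable. Its $\aleph_{1}$-compact objects are the $\kk(B)$ with $B$ separable. For separable $X$ and $B$, the group $[\kk(X),\kk(B)]$ is Kasparov's group $KK(X,B)$.
\item The functor $\kk$ is $KK$-homological and essentially surjective.
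\item For every cocomplete stable $\infty$-category $\mathcal{C}$, restriction along $\kk$ is an equivalence from the colimit-preserving functors $\KK\to\mathcal{C}$ to the $KK$-homological functors $\nCalg\to\mathcal{C}$.
\item The object $\kk(\C)$ is compact and corepresents $K$-theory. The localizing subcategory it generates is equivalent to $\Mod_{KU}$.
\end{enumerate}
\end{theorem}

\begin{lem}\label{morita}
Let $C$ be a $C^{*}$-algebra and let $p$ be a projection in its multiplier algebra $M(C)$ such that $CpC$ spans a dense subspace of $C$. Then $\kk$ inverts the inclusion $pCp\to C$.
\end{lem}

\begin{proof}
For separable $C$, this is the classical Morita invariance of $KK$-theory, which follows from \cite{Bro77}.

In general, consider the separable subalgebras $C'$ of $C$ such that $pC'\subseteq C'$ and $C'pC'$ spans a dense subspace of $C'$. Every separable subalgebra can be enlarged to one of these in countably many steps. Hence they form an $\aleph_{1}$-filtered poset. The map $pCp\to C$ is the colimit of the maps $pC'p\to C'$, and $\kk$ preserves this colimit.
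\end{proof}

For countable families, the next statement is \cite[Thm.~1.2]{BD26}; see also \cite{Mar26} for a related result under the UCT. We need arbitrary families, and therefore give a separate argument. A product of homotopies is in general not a homotopy. We get around this with Higson's theorem \cite[Thm.~3.2.2]{Hig88}: a split exact functor from $C^{*}$-algebras to abelian groups that inverts corner inclusions is homotopy invariant.

\begin{prop}\label{products}
Let $(C_{i})_{i\in I}$ be any family of algebras of the form $C_{i}=B_{i}\otimes\bbK$. Then the comparison map
\[
\kk\Bigl(\prod_{i\in I}C_{i}\Bigr)\to\prod_{i\in I}\kk(C_{i})
\]
is an equivalence.
\end{prop}

\begin{proof}
We set $C:=\prod_{i}C_{i}$ and begin with two observations.

The corner inclusion $\bbK\to\bbK\otimes\bbK$ is an isomorphism followed by conjugation with an isometry in the multiplier algebra. The same is then true of the product of corner inclusions
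\begin{equation}\label{corner}
C\to\prod_{i}(C_{i}\otimes\bbK)\ .
\end{equation}
Hence $\kk$ inverts \eqref{corner}. It then also inverts the canonical map $\kappa:C\otimes\bbK\to\prod_{i}(C_{i}\otimes\bbK)$.

Next, for a separable algebra $X$, consider the functor
\[
D\mapsto\Bigl[\kk(X),\kk\Bigl(\prod_{i}(D\otimes C_{i})\Bigr)\Bigr]\ .
\]
It is split exact, and it inverts corner inclusions by the first observation. By Higson's theorem, it vanishes on $C_{0}((0,1])$. Since $X$ is arbitrary, we get
\begin{equation}\label{cones}
\kk\Bigl(\prod_{i}C_{0}((0,1],C_{i})\Bigr)\simeq0\ .
\end{equation}

It suffices to show that $[\kk(X),\kk(C)]\to\prod_{i}[\kk(X),\kk(C_{i})]$ is bijective for every separable $X$. We use Cuntz's picture \cite{Cun87}. There is a $KK$-equivalence $qX\to X$ with $qX$ separable, and it identifies $[\kk(X),\kk(B)]$ with the set of homotopy classes of homomorphisms $qX\to B\otimes\bbK$. This extends from separable to arbitrary $B$ by passing to the colimit over separable subalgebras.

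A family of homomorphisms $qX\to C_{i}\otimes\bbK$ defines a homomorphism to the target of \eqref{corner}. This shows surjectivity.

For injectivity, let $f:qX\to C\otimes\bbK$ be a homomorphism whose components $qX\to C_{i}\otimes\bbK$ are all null-homotopic. Then $\kappa\circ f$ factors through $\prod_{i}C_{0}((0,1],C_{i}\otimes\bbK)$. By \eqref{cones} for the family $(C_{i}\otimes\bbK)_{i}$, we have $\kk(\kappa\circ f)\simeq0$, and hence $\kk(f)\simeq0$.
\end{proof}

\section{The ideal spanned by the Kazhdan projection}\label{sec:ideal}

In this section, we define the functor $J$ and show that it induces a colimit-preserving endofunctor of $\KK$.

Let $G$ be a finitely generated group with property $(T)$. Let $(\rho_{\lambda})_{\lambda\in\Lambda}$ be a countable family of pairwise inequivalent irreducible unitary representations of $G$ on the spaces $\C^{d_{\lambda}}$. We set
\[
\Pi:=\prod_{\lambda\in\Lambda}M_{d_{\lambda}}\ ,\qquad u_{g}:=(\rho_{\lambda}(g))_{\lambda}\in\Pi\ .
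\]
We write $a^{\top}$ and $\bar a$ for the componentwise transpose and complex conjugate of $a$ in $\Pi$. For a subset $\Lambda'$ of $\Lambda$, we let $1_{\Lambda'}$ be the corresponding central projection in $\Pi$.

\begin{ddd}
A $C^{*}$-subalgebra $A$ of $\Pi$ is admissible if it is separable, is closed under transposition, and contains $\bigoplus_{\lambda}M_{d_{\lambda}}$ and all $u_{g}$.
\end{ddd}

We fix an admissible algebra $A$ and a finite symmetric generating set $S$ of $G$ containing the identity. We consider
\[
t:=\frac{1}{|S|}\sum_{s\in S}u_{s}\otimes\bar u_{s}\in A\otimes A\subseteq\prod_{\lambda,\mu}M_{d_{\lambda}}\otimes M_{d_{\mu}}\ .
\]
By property $(T)$, the powers $t^{m}$ converge in norm to the projection $P\in A\otimes A$ onto the invariant vectors. By Schur's lemma, the $(\lambda,\mu)$-component of $P$ vanishes for $\lambda\neq\mu$. For $\lambda=\mu$, it equals $e_{d_{\lambda}}$, where
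\begin{equation}\label{epr}
e_{d}:=\frac1d\sum_{i,j=1}^{d}E_{ij}\otimes E_{ij}
\end{equation}
and the $E_{ij}$ are the matrix units. This description gives
\begin{equation}\label{mirror}
(u_{g}\otimes\bar u_{g})P=P\ ,\qquad P(1\otimes a)=P(a^{\top}\otimes1)
\end{equation}
for all $g$ in $G$ and $a$ in $A$.

For $C^{*}$-algebras $B$ and $C$, let $\cD(B,C)$ be the linear span of the cp maps $B\to C$. Such maps are closed under composition, and they can be tensored with identity maps. Every bounded functional on $B$ belongs to $\cD(B,\C)$. Right multiplication by an element $c$ of $B$ belongs to $\cD(B,B)$, since
\[
xc=\frac14\sum_{j=0}^{3}i^{j}(c+i^{j})^{*}x(c+i^{j})\ .
\]

\begin{ddd}
For a $C^{*}$-algebra $B$, we define
\[
J(B)=J_{A}(B):=\overline{\bigl\{(\phi\otimes\id_{A})(P)\mid\phi\in\cD(A,B)\bigr\}}\subseteq B\otimes A\ .
\]
\end{ddd}

\begin{lem}\label{basic}\mbox{}
\begin{enumerate}
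\item\label{b1} The subspace $J(B)$ is a closed ideal of $B\otimes A$.
\item\label{b2} For $\psi$ in $\cD(B,C)$, the map $\psi\otimes\id_{A}$ sends $J(B)$ to $J(C)$. In particular, $J$ is an endofunctor of $\nCalg$.
\item\label{b3} For nuclear $D$, we have $J(D\otimes B)=D\otimes J(B)$.
\item\label{b4} The ideal $J(B)$ contains $\bigoplus_{\lambda}B\otimes M_{d_{\lambda}}$, with equality if $B$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{b1}. The closed subspace $J(B)$ is spanned by positive elements and is therefore self-adjoint. Let $\phi\in\cD(A,B)$, $b\in B$ and $a\in A$. The map $\phi'(x):=\phi(xa^{\top})b$ belongs to $\cD(A,B)$, and \eqref{mirror} gives
\[
(\phi\otimes\id)(P)\cdot(b\otimes a)=(\phi'\otimes\id)(P)\ .
\]
So $J(B)$ is a self-adjoint right ideal.

\ref{b2}. This holds since $\psi\circ\phi$ belongs to $\cD(A,C)$.

\ref{b3}. Applying \ref{b2} to the maps $b\mapsto d\otimes b$ shows $D\otimes J(B)\subseteq J(D\otimes B)$. Conversely, let $x\in J(D\otimes B)$. By \ref{b2}, all slices of $x$ by functionals on $D$ belong to $J(B)$. Hence $(\theta\otimes\id)(x)\in D\otimes J(B)$ for every cp map $\theta:D\to D$ of finite rank. Since $D$ is nuclear, $x$ is a limit of such elements.

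\ref{b4}. Every linear map $M_{d_{\lambda}}\to B$, composed with the projection $A\to M_{d_{\lambda}}$, belongs to $\cD(A,B)$. By \eqref{epr}, these maps produce all elements of $B\otimes M_{d_{\lambda}}$.

Set $A_{0}:=\bigoplus_{\lambda}M_{d_{\lambda}}$. For a state $\omega$ on $A$, the $\lambda$-component of $(\omega\otimes\id)(P)$ is a positive matrix with trace $\omega(1_{\{\lambda\}})/d_{\lambda}$. These numbers are summable, so $J(\C)=A_{0}$. By \ref{b2}, the image of $J(B)$ in $B\otimes(A/A_{0})$ is then annihilated by all slices by functionals on $B$, and is therefore zero. If $B$ is exact, this means that $J(B)\subseteq B\otimes A_{0}$.
\end{proof}

\begin{prop}\label{homological}
The functor $\kk\circ J:\nCalg\to\KK$ is $KK$-homological.
\end{prop}

\begin{proof}
Homotopy invariance and the inversion of corner inclusions follow from Lemma~\ref{basic}.\ref{b3} for $D=C([0,1])$ and $D=\bbK$.

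Let $0\to I\to B\to C\to0$ be exact with a contractive cp section $s$. This sequence remains exact after tensoring with $A$. By Lemma~\ref{basic}.\ref{b2}, the map $s\otimes\id$ restricts to a contractive cp section of $J(B)\to J(C)$. The kernel of the latter map is $J(B)\cap(I\otimes A)$, which contains $J(I)$. Let $x$ be in this kernel and let $(h_{\alpha})$ be an approximate unit of $I$. The cp maps $b\mapsto h_{\alpha}bh_{\alpha}$ send $B$ to $I$, so
\[
x=\lim_{\alpha}(h_{\alpha}\otimes1)x(h_{\alpha}\otimes1)\in J(I)\ .
\]
Hence $J$ preserves semi-split exact sequences.

Applying Lemma~\ref{basic}.\ref{b2} to the inclusions and projections of a sum gives $J(\bigoplus_{i}B_{i})=\bigoplus_{i}J(B_{i})$. Finally, since $A$ is separable, every map in $\cD(A,B)$ belongs to $\cD(A,B')$ for some separable subalgebra $B'$ of $B$. Hence $J(B)$ is the $\aleph_{1}$-filtered colimit of its subalgebras $J(B')$. The functor $\kk$ preserves these sums and colimits.
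\end{proof}

\begin{ddd}
We let $\bJ_{A}:\KK\to\KK$ be the colimit-preserving functor with $\bJ_{A}\circ\kk\simeq\kk\circ J_{A}$ provided by Theorem~\ref{facts}.
\end{ddd}

\section{Preservation of products}\label{sec:products}

In this section, we show that $\bJ_{A}$ also preserves limits. We first prove that certain corners cut out by $P$ commute with products of $C^{*}$-algebras. We then arrange that these corners are full in $J$.

We consider pairs $(N,\pi)$ of a $C^{*}$-algebra $N$ and a homomorphism $\pi:A\to M(N)$, not necessarily unital. For such a pair, we set
\[
P_{\pi}:=(\pi\otimes\id)(P)\in M(N\otimes A)\ ,\qquad Q(N,\pi):=P_{\pi}(N\otimes A)P_{\pi}\ .
\]

\begin{lem}\label{averaging}
Every self-adjoint element $y$ of $Q(N,\pi)$ has the form $P_{\pi}(k\otimes1)P_{\pi}$ for a self-adjoint $k$ in $N$ with $\|k\|\le2\|y\|$.
\end{lem}

\begin{proof}
Write $\Phi(k):=P_{\pi}(k\otimes1)P_{\pi}$. By \eqref{mirror}, we have
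\[
P_{\pi}(k\otimes a)P_{\pi}=\Phi(\pi(a^{\top})k)\ .
\]
Hence $\Phi$ has dense range in $Q(N,\pi)$.

Let $k$ be self-adjoint and $y:=\Phi(k)$. We set $t_{\pi}:=(\pi\otimes\id)(t)$ and define
\[
\Theta(k):=\frac1{|S|}\sum_{s\in S}\pi(u_{s})\,k\,\pi(u_{s})^{*}\ ,\qquad k_{m}:=\Theta^{m}(k)\ .
\]
The $k_{m}$ are self-adjoint elements of $N$ of norm at most $\|k\|$. The first identity in \eqref{mirror} gives $(\Theta(k)\otimes1)P_{\pi}=t_{\pi}(k\otimes1)P_{\pi}$. Consequently,
\[
(k_{m}\otimes1)P_{\pi}=t_{\pi}^{m}(k\otimes1)P_{\pi}\longrightarrow y
\]
in norm. Since $y=P_{\pi}y$, induction on $j$ shows that $(k_{m}^{j}\otimes1)P_{\pi}\to y^{j}$ for all $j\ge1$. Therefore $\Phi(f(k_{m}))\to f(y)$ for every continuous function $f$ with $f(0)=0$. We take for $f$ the retraction of the real line onto $[-\|y\|,\|y\|]$. Then $f(y)=y$ and $\|f(k_{m})\|\le\|y\|$.

We conclude that $\Phi$ maps the self-adjoint unit ball of $N$ onto a dense subset of the self-adjoint unit ball of $Q(N,\pi)$. By successive approximation, any self-adjoint $y$ can be written as $\sum_{j\ge0}\Phi(l_{j})$ with self-adjoint $l_{j}$ satisfying $\|l_{j}\|\le2^{-j}\|y\|$. The element $\sum_{j}l_{j}$ has the required properties.
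\end{proof}

The product of a family of pairs $(N_{i},\pi_{i})_{i\in I}$ is the pair consisting of $\prod_{i}N_{i}$ and the componentwise action of $A$.

\begin{prop}\label{cornerproduct}
If $(N,\pi)$ is the product of the family $(N_{i},\pi_{i})_{i\in I}$, then the projections induce an isomorphism
\[
Q(N,\pi)\stackrel{\cong}{\to}\prod_{i\in I}Q(N_{i},\pi_{i})\ .
\]
\end{prop}

\begin{proof}
For the minimal tensor product, the map $N\otimes A\to\prod_{i}(N_{i}\otimes A)$ is injective. Let $(y_{i})_{i}$ be a self-adjoint element of $\prod_{i}Q(N_{i},\pi_{i})$. By Lemma~\ref{averaging}, there is a bounded family $k=(k_{i})_{i}$ with $y_{i}=P_{\pi_{i}}(k_{i}\otimes1)P_{\pi_{i}}$. Then $P_{\pi}(k\otimes1)P_{\pi}$ is a preimage of $(y_{i})_{i}$.
\end{proof}

\begin{ddd}
A pair $(N,\pi)$ is saturated if every cp map $\phi:A\to N$ has the form $\phi=x^{*}\pi(-)x$ for some $x$ in $N$.
\end{ddd}

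\begin{lem}\label{saturated}\mbox{}
\begin{enumerate}
\item\label{s1} A product of saturated pairs is saturated.
\item\label{s2} If $(N,\pi)$ is saturated, then $Q(N,\pi)\subseteq J(N)$, and $\kk$ inverts this inclusion.
\item\label{s3} Every object of $\KK$ is equivalent to $\kk(N)$ for a saturated pair of the form $(N,\pi)=(N'\otimes\bbK,\pi'\otimes1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{s1}. After replacing $x$ by $\pi(1)x$, we may assume in the definition that $\|x\|^{2}=\|\phi(1)\|$. Hence the elements implementing the components of a cp map into the product form a bounded family.

\ref{s2}. For $x$ in $N$, the map $x^{*}\pi(-)x$ is cp. By saturation, $J(N)$ is therefore exactly the closed span of the elements $(x^{*}\otimes1)P_{\pi}(x\otimes1)$. Since $J(N)$ is an ideal, polarization shows that it is the closed span of $(N\otimes A)P_{\pi}(N\otimes A)$. Using an approximate unit of $N\otimes A$, we see that $J(N)$ contains $(N\otimes A)P_{\pi}$ and $P_{\pi}(N\otimes A)$. It follows that $Q(N,\pi)=P_{\pi}J(N)P_{\pi}$ and that $J(N)P_{\pi}J(N)$ spans a dense subspace of $J(N)$. We now apply Lemma~\ref{morita}.

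\ref{s3}. By Theorem~\ref{facts}, the object has the form $\kk(B)$. Let $(E_{\alpha},\pi_{\alpha})_{\alpha}$ represent all unitary equivalence classes of countably generated Hilbert $B$-modules equipped with a unital representation of $A$. We form the Hilbert module
\[
E':=B\oplus\bigoplus_{\alpha}E_{\alpha}\ ,\qquad\pi':=0\oplus\bigoplus_{\alpha}\pi_{\alpha}\ ,
\]
and let $N'$ be its algebra of compact operators. Then $N=N'\otimes\bbK$ is the algebra of compact operators on $E:=E'\otimes\ell^{2}$. It contains $B$ as a full corner, so $\kk(N)\simeq\kk(B)$ by Lemma~\ref{morita}.

Let $\phi:A\to N$ be cp. The KSGNS construction \cite[Thm.~5.6]{Lan95} provides a Hilbert $B$-module $F$, a unital representation $\sigma$ of $A$ on $F$, and an adjointable operator $V:E\to F$ such that $\phi=V^{*}\sigma(-)V$ and $\sigma(A)VE$ spans a dense subspace of $F$. Since $V^{*}V=\phi(1)$ is compact, so is $V$. As $A$ is separable, $F$ is countably generated. Hence there is an adjointable isometry $W:F\to E$ intertwining $\sigma$ and $\pi$. The operator $x:=WV$ belongs to $N$ and satisfies $\phi=x^{*}\pi(-)x$.
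\end{proof}

\begin{theorem}\label{limits}
For every admissible algebra $A$, the functor $\bJ_{A}:\KK\to\KK$ preserves all small limits and colimits.
\end{theorem}

\begin{proof}
The functor preserves colimits by construction. In particular it is exact, so it remains to consider products.

By Lemma~\ref{saturated}.\ref{s3}, any family of objects of $\KK$ is represented by a family of saturated pairs $(N_{i},\pi_{i})=(N'_{i}\otimes\bbK,\pi'_{i}\otimes1)$. Let $(N,\pi)$ be their product. By Proposition~\ref{products}, the object $\kk(N)$ is the product of the $\kk(N_{i})$. We must therefore show that the lower map in the commutative square
\[
\begin{array}{ccc}
\kk(Q(N,\pi))&\longrightarrow&\prod_{i}\kk(Q(N_{i},\pi_{i}))\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\kk(J(N))&\longrightarrow&\prod_{i}\kk(J(N_{i}))
\end{array}
\]
is an equivalence. The vertical maps are equivalences by parts \ref{s1} and \ref{s2} of Lemma~\ref{saturated}. Since $Q(N_{i},\pi_{i})\cong Q(N'_{i},\pi'_{i})\otimes\bbK$, the upper map is an equivalence by Propositions~\ref{cornerproduct} and \ref{products}.
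\end{proof}

\begin{rem}\label{leftadjoint}
Let $\mathbf{F}$ be an endofunctor of $\KK$ that preserves limits and colimits. By the adjoint functor theorem \cite[Cor.~5.5.2.9]{Lur09}, it has a left adjoint. Since $\mathbf{F}$ preserves filtered colimits, this left adjoint preserves compact objects. Its value on $\kk(\C)$ is compact, hence $\aleph_{1}$-compact, and hence represented by a separable algebra $T$. For all objects $Y$, we have
\[
[\kk(T),Y]\cong[\kk(\C),\mathbf{F}(Y)]\ .
\]
\end{rem}

\section{Self-similarity and compact objects}\label{sec:swindle}

In this section, we use the freedom in the choice of $A$ to obtain equivalences between summands of $\bJ_{A}$. We then prove the first three theorems of the introduction.

Let $\Lambda'$ be a subset of $\Lambda$ with $1_{\Lambda'}\in A$. Then $A1_{\Lambda'}$ is admissible for the subfamily of representations indexed by $\Lambda'$, and its Kazhdan projection is
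\[
P(1\otimes1_{\Lambda'})=P(1_{\Lambda'}\otimes1_{\Lambda'})\ .
\]
We write $J_{\Lambda'}$ and $\bJ_{\Lambda'}$ for the associated functors. We have $J_{\Lambda'}(B)=J_{A}(B)(1\otimes1_{\Lambda'})$. Hence a decomposition of $\Lambda$ into finitely many such subsets decomposes $\bJ_{A}$ as a direct sum. For a single index, we have $J_{\{\lambda\}}(B)=B\otimes M_{d_{\lambda}}$, and therefore
\begin{equation}\label{singleton}
\bJ_{\{\lambda\}}\simeq\id_{\KK}\ .
\end{equation}

\begin{ddd}
A move is a bijection $\sigma:\Lambda'\to\Lambda''$ between subsets of $\Lambda$ such that $d_{\sigma(\lambda)}=k\,d_{\lambda}$ for an integer $k$ independent of $\lambda$. The identifications $M_{kd}=M_{k}\otimes M_{d}$ then give an isomorphism
\begin{equation}\label{move}
\Pi1_{\Lambda''}\cong M_{k}\otimes\Pi1_{\Lambda'}\ .
\end{equation}
We call $A$ invariant under $\sigma$ if it contains $1_{\Lambda'}$ and $1_{\Lambda''}$, and if \eqref{move} restricts to an isomorphism $A1_{\Lambda''}\cong M_{k}\otimes A1_{\Lambda'}$.
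\end{ddd}

\begin{lem}\label{moves}\mbox{}
\begin{enumerate}
\item For every countable set of moves, there exists an admissible algebra that is invariant under all of them.
\item If $A$ is invariant under the move $\sigma:\Lambda'\to\Lambda''$, then \eqref{move} induces a natural isomorphism $J_{\Lambda''}(B)\cong M_{k}\otimes J_{\Lambda'}(B)$. In particular, $\bJ_{\Lambda'}\simeq\bJ_{\Lambda''}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We start with the separable algebra generated by the $u_{g}$, the ideal $\bigoplus_{\lambda}M_{d_{\lambda}}$, and the projections onto the domains and ranges of the moves. Admissibility and invariance then amount to closure under countably many bounded linear maps $\Pi\to\Pi$. These are the transposition and, for each move, the maps $a\mapsto E_{ij}\otimes a1_{\Lambda'}$ and the maps extracting the matrix entries of $a1_{\Lambda''}$. We alternately apply these maps and pass to the generated $C^{*}$-algebra. The closure of the resulting increasing union is as required.

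2. Put $A':=A1_{\Lambda'}$ and $A'':=A1_{\Lambda''}=M_{k}\otimes A'$, with Kazhdan projections $P'$ and $P''$. Up to the order of the tensor factors, \eqref{epr} gives $e_{kd}=e_{k}\otimes e_{d}$. Comparing components, we get $P''=e_{k}\otimes P'$.

For a linear map $\phi:A''\to B$, set $\phi_{ij}(a):=\phi(E_{ij}\otimes a)$. The maps $a\mapsto E_{ij}\otimes a$ belong to $\cD(A',A'')$, and the maps extracting matrix entries belong to $\cD(A'',A')$. Hence $\phi\in\cD(A'',B)$ if and only if all $\phi_{ij}\in\cD(A',B)$. The assertion now follows from
\[
(\phi\otimes\id)(P'')=\frac1k\sum_{i,j}E_{ij}\otimes(\phi_{ij}\otimes\id)(P')\ .\qedhere
\]
\end{proof}

\begin{ex}\label{group}
The group $\Gamma:=\Z^{3}\rtimes SL_{3}(\Z)$ has property $(T)$ \cite[Ex.~1.7.4]{BHV08}. For $n$ in $\nat$, let $X_{n}$ be the set of characters of $\Z^{3}$ of order exactly $2^{n+1}$. It has $7\cdot8^{n}$ elements, and $SL_{3}(\Z)$ acts transitively on it. The group $\Gamma$ acts on $W_{n}:=\ell^{2}(X_{n})$, where $\Z^{3}$ acts diagonally by these characters and $SL_{3}(\Z)$ permutes them. This representation is irreducible.

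From now on, we take
\[
G:=\Gamma\times\Gamma\ ,\qquad\Lambda:=\nat\times\nat\ ,\qquad\rho_{(m,n)}:=W_{m}\boxtimes W_{n}\ .
\]
These representations are irreducible and pairwise inequivalent, and their dimensions are
\[
d_{(m,n)}=49\cdot8^{m+n}\ .
\]
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda':=\{0\}\times\nat$ and $\Lambda'':=\Lambda'\setminus\{(0,0)\}$. The map $(0,n)\mapsto(0,n+1)$ is a move $\Lambda'\to\Lambda''$ with $k=8$. We choose an admissible algebra $A$ that is invariant under it, and set $\bJ:=\bJ_{\Lambda'}$. By \eqref{singleton} and Lemma~\ref{moves},
\[
\bJ\simeq\bJ_{\{(0,0)\}}\oplus\bJ_{\Lambda''}\simeq\id_{\KK}\oplus\bJ\ .
\]
By Theorem~\ref{limits}, the functor $\bJ$ preserves limits and colimits. By Remark~\ref{leftadjoint}, it has a left adjoint $\bL$ that preserves compact objects. Passing to left adjoints in the displayed equivalence gives $\bL\simeq\id_{\KK}\oplus\bL$.
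\end{proof}

\begin{proof}[Proof of Theorem~\ref{object}]
Let $T$ be a separable algebra representing $\bL(\kk(\C))$. Assertions \ref{o1} and \ref{o2} follow from Theorem~\ref{main}.

Iterating the equivalence $\kk(T)\simeq\kk(\C)\oplus\kk(T)$ gives maps $i_{n}:\kk(\C)\to\kk(T)$ and $p_{n}:\kk(T)\to\kk(\C)$ for $n$ in $\nat$, with $p_{m}i_{n}\simeq\delta_{mn}\,\id$. These maps provide the factorization in \ref{o3}.

We turn to \ref{o4}. A compact object of $\KK$ that belongs to the bootstrap class is a compact $KU$-module, and so has finitely generated $K$-theory. By \ref{o2}, the algebra $T$ therefore does not satisfy the UCT.

If $\kk(T)$ were dualizable for the tensor structure of \cite{BD26}, then its Euler characteristic $\chi$ in $KK(\C,\C)=\Z$ would satisfy $\chi=1+\chi$.

Finally, \eqref{singleton} provides natural transformations $v_{\lambda}:\id_{\KK}\to\bJ$ for $\lambda$ in $\Lambda'$. By Lemma~\ref{basic}.\ref{b4}, they induce an equivalence
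\[
\bigoplus_{\lambda\in\Lambda'}\kk(B)\stackrel{\simeq}{\to}\bJ(\kk(B))
\]
for every exact algebra $B$. Assume that $\kk(T)\simeq\kk(B)$ for such a $B$. Since $\kk(\C)$ is compact, the unit $\kk(\C)\to\bJ(\kk(T))$ of the adjunction is a finite sum of maps
\[
v_{\lambda}\circ x_{\lambda}\simeq\bJ(x_{\lambda})\circ v_{\lambda}\ ,\qquad x_{\lambda}:\kk(\C)\to\kk(T)\ .
\]
Passing to adjoint maps, we see that the identity of $\kk(T)$ is a finite sum of maps that factor through $\kk(\C)$. Then $K_{0}(T)$ is finitely generated, in contradiction to \ref{o2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
The functor $\bL$ restricts to an exact endofunctor of the essentially small stable $\infty$-category $\KK^{\omega}$. A localizing invariant is additive on direct sums of exact functors. Hence $\mathcal{F}(\bL)\simeq\id+\mathcal{F}(\bL)$ as endomorphisms of $\mathcal{F}(\KK^{\omega})$, so the identity of this object is zero. The second equivalence follows by applying $\mathcal{F}$ to the exact sequence
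\[
\Perf(KU)\to\KK^{\omega}\to\KK^{\omega}/\Perf(KU)\ .\qedhere
\]
\end{proof}

\begin{rem}
Since $\kk(\C)$ is compact, the right adjoint of the quotient functor $\KK\to\KK/\Mod_{KU}$ preserves colimits. The image of $\kk(T)$ is therefore a compact object of the quotient, and it is non-zero by Theorem~\ref{object}.

Theorem~\ref{object} also explains why $\prod_{\nat}\kk(\C)$ is not in the bootstrap class, as was shown in \cite[Sec.~7]{BD26}. If it were, then the map from the compact object $\kk(T)$ would factor through a compact $KU$-module. But its image in $K_{0}$ contains $\bigoplus_{\nat}\Z$.
\end{rem}

\begin{rem}\label{noE}
The functor $\kk\circ J_{A}$ does not descend to $E$-theory if $\Lambda$ is infinite. To see this, consider the ideal $A_{0}=\bigoplus_{\lambda}M_{d_{\lambda}}$ of $A$ and the projection $P$ in $J(A)$. All slices of $P$ by functionals on the second factor belong to $A_{0}$, so $P$ is sent to zero in $J(A/A_{0})$. On the other hand, the class of $P$ has non-zero image in $K_{0}(J(M_{d_{\lambda}}))$ for every $\lambda$. It therefore does not come from
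\[
K_{0}(J(A_{0}))\cong\bigoplus_{\lambda}K_{0}(J(M_{d_{\lambda}}))\ .
\]
Hence $K_{0}\circ J$ is not half-exact on the sequence $0\to A_{0}\to A\to A/A_{0}\to0$.
\end{rem}

\section{$K$-homology of compact objects}\label{sec:homology}

In this section, we prove Theorem~\ref{realize}. We use moves to realize a presentation of an abelian group by a natural transformation between functors that preserve limits and colimits. We continue with the representations from Example~\ref{group}.

By Lemma~\ref{basic}.\ref{b4}, for every subset $\Lambda'$ with $1_{\Lambda'}\in A$, we have
\[
K_{0}(J_{\Lambda'}(\C))=\bigoplus_{\Lambda'}\Z\ ,\qquad K_{1}(J_{\Lambda'}(\C))=0\ .
\]
Let $A$ be invariant under a move $\sigma:\Lambda'\to\Lambda''$. By Lemma~\ref{moves}, we obtain an endomorphism
\[
s_{\sigma}:\bJ_{A}\to\bJ_{\Lambda'}\simeq\bJ_{\Lambda''}\to\bJ_{A}\ ,
\]
where the outer maps are the projection and the inclusion. On $K_{0}(J_{A}(\C))$, it sends the basis vector $[\lambda]$ to $[\sigma(\lambda)]$ for $\lambda\in\Lambda'$, and to zero otherwise.

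\begin{proof}[Proof of Theorem~\ref{realize}]
Compact objects are closed under sums and suspensions. We may therefore assume that $M_{1}=0$, and we set $M:=M_{0}$. We choose a free resolution
\begin{equation}\label{resolution}
0\to\bigoplus_{R}\Z\stackrel{\partial}{\to}\bigoplus_{\nat}\Z\to M\to0
\end{equation}
with $R$ countable, and let $(x_{i})_{i\in\nat}$ be the basis of the middle term.

We can arrange that, for every $r$ in $R$, the relation $\partial(r)$ is a sum of at most three terms of the form $\pm x_{i}$. Indeed, consider a relation $z_{1}+\dots+z_{n}$ in which each $z_{j}$ is a generator up to sign. We add new generators $y_{1},\dots,y_{n}$ and replace this relation by
\[
y_{1}-z_{1}\ ,\qquad y_{j}-y_{j-1}-z_{j}\quad(2\le j\le n)\ ,\qquad y_{n}\ .
\]
Doing so for all relations changes neither the kernel nor the cokernel of $\partial$.

Next, we choose an injection $\ell:R\to\nat$ such that $\ell(r)\ge i$ whenever $x_{i}$ occurs in $\partial(r)$, and we set
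\[
\Lambda_{R}:=\{(0,\ell(r))\mid r\in R\}\ .
\]
We consider the following moves.
\begin{enumerate}
\item The map $\tau(i,n):=(i,n+1)$, defined on all of $\Lambda$. It is a move with $k=8$.
\item For $j\in\{1,2,3\}$ and $\epsilon\in\{\pm1\}$, the map $\sigma_{j,\epsilon}$ that is defined on $(0,\ell(r))$ if the $j$th term of $\partial(r)$ has the form $\epsilon x_{i}$, and that sends this point to $(i,\ell(r)-i)$. It preserves the sum of the coordinates. Hence it is injective, and it is a move with $k=1$.
\item The identity of $\Lambda_{R}$.
\end{enumerate}
Let $A$ be an admissible algebra that is invariant under these moves. We define $\mathbf{F}$ as the cofibre of
\begin{equation}\label{presentation}
\Bigl(\id-s_{\tau}\ ,\ \sum_{j,\epsilon}\epsilon\,s_{\sigma_{j,\epsilon}}\Bigr):\bJ_{A}\oplus\bJ_{\Lambda_{R}}\longrightarrow\bJ_{A}\ ,
\end{equation}
where the second component is restricted to the summand $\bJ_{\Lambda_{R}}$. By Theorem~\ref{limits} and stability, $\mathbf{F}$ preserves limits and colimits. Remark~\ref{leftadjoint} provides a separable algebra $T$ such that $\kk(T)$ is compact and
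\[
KK_{*}(T,\C)\cong K_{*}(\mathbf{F}(\kk(\C)))\ .
\]

It remains to calculate this group. On $\bigoplus_{\Lambda}\Z$, the map $\id-s_{\tau}$ is injective. Its cokernel is identified with $\bigoplus_{\nat}\Z$ by sending $[(i,n)]$ to $x_{i}$. Under this identification, the second component of \eqref{presentation} induces the map $\partial$ in \eqref{resolution}. Consequently, on $K_{0}$ of the values at $\kk(\C)$, the map \eqref{presentation} is injective with cokernel $M$. Since the $K_{1}$-groups vanish, the long exact sequence gives $KK_{0}(T,\C)\cong M$ and $KK_{1}(T,\C)=0$.
\end{proof}

\begin{thebibliography}{BGT13}

\bibitem[BD24]{BD24}
U.~Bunke and B.~D\"unzinger.
\newblock $E$-theory is compactly assembled.
\newblock arXiv:2402.18228, 2024.

\bibitem[BD26]{BD26}
U.~Bunke and B.~D\"unzinger.
\newblock Products in $KK$- and $E$-theory.
\newblock arXiv:2609.04795, 2026.

\bibitem[BGT13]{BGT13}
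A.~J. Blumberg, D.~Gepner, and G.~Tabuada.
\newblock A universal characterization of higher algebraic $K$-theory.
\newblock {\em Geom. Topol.}, 17:733--838, 2013.

\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
\newblock {\em Kazhdan's property (T)}.
\newblock Cambridge University Press, 2008.

\bibitem[Bro77]{Bro77}
L.~G. Brown.
\newblock Stable isomorphism of hereditary subalgebras of $C^{*}$-algebras.
\newblock {\em Pacific J. Math.}, 71:335--348, 1977.

\bibitem[Bun24]{Bun24}
U.~Bunke.
\newblock $KK$- and $E$-theory via homotopy theory.
\newblock {\em Orbita Math.}, 1(2):103--210, 2024.

\bibitem[Cun87]{Cun87}
J.~Cuntz.
\newblock A new look at $KK$-theory.
\newblock {\em $K$-Theory}, 1(1):31--51, 1987.

\bibitem[Efi25]{Efi25}
A.~I. Efimov.
\newblock Rigidity of the category of localizing motives.
\newblock arXiv:2510.17010, 2025.

\bibitem[Hig88]{Hig88}
N.~Higson.
\newblock Algebraic $K$-theory of stable $C^{*}$-algebras.
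\newblock {\em Adv. Math.}, 67:1--140, 1988.

\bibitem[HLS02]{HLS02}
N.~Higson, V.~Lafforgue, and G.~Skandalis.
\newblock Counterexamples to the Baum--Connes conjecture.
\newblock {\em Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem[Kas88]{Kas88}
G.~G. Kasparov.
\newblock Equivariant $KK$-theory and the Novikov conjecture.
\newblock {\em Invent. Math.}, 91(1):147--201, 1988.

\bibitem[Lan95]{Lan95}
E.~C. Lance.
\newblock {\em Hilbert $C^{*}$-modules}.
\newblock Cambridge University Press, 1995.

\bibitem[LN18]{LN18}
M.~Land and T.~Nikolaus.
\newblock On the relation between $K$- and $L$-theory of $C^{*}$-algebras.
\newblock {\em Math. Ann.}, 371:517--563, 2018.

\bibitem[Lur09]{Lur09}
J.~Lurie.
\newblock {\em Higher topos theory}.
\newblock Princeton University Press, 2009.

\bibitem[Mar26]{Mar26}
D.~Mart\'inez.
\newblock On the relation between the product of $KK$-groups and the $KK$-group of the product.
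\newblock arXiv:2606.20181, 2026.

\bibitem[Oza03]{Oza03}
N.~Ozawa.
\newblock An application of expanders to $B(\ell_{2})\otimes B(\ell_{2})$.
\newblock {\em J. Funct. Anal.}, 198(2):499--510, 2003.

\bibitem[RS87]{RS87}
J.~Rosenberg and C.~Schochet.
\newblock The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor.
\newblock {\em Duke Math. J.}, 55(2):431--474, 1987.

\bibitem[Ska88]{Ska88}
G.~Skandalis.
\newblock Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J.~Cuntz).
\newblock {\em $K$-Theory}, 1:549--573, 1988.

\bibitem[Tho01]{Tho01}
K.~Thomsen.
\newblock On absorbing extensions.
\newblock {\em Proc. Amer. Math. Soc.}, 129:1409--1417, 2001.

\bibitem[Uuy04]{Uuy04}
O.~Uuye.
\newblock The Baum--Connes conjecture for $KK$-theory.
\newblock arXiv:math/0403511, 2004.

\bibitem[Was91]{Was91}
S.~Wassermann.
\newblock $C^{*}$-algebras associated with groups with Kazhdan's property $T$.
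\newblock {\em Ann. of Math.}, 134:423--431, 1991.

\end{thebibliography}

\end{document}
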